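# Dynamic Maximal Independent Set Is Hard against Adaptive Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves lower bounds for maintaining a maximal independent set (MIS) when each update may depend on earlier outputs. Assuming the Orthogonal Vectors conjecture, which follows from the Strong Exponential Time Hypothesis, every algorithm needs amortized update time $\Omega(n^{1/3-\delta})$ for any $\delta>0$, even if edges are only inserted. Polylogarithmic time suffices when the updates are fixed in advance, so the two settings are exponentially separated. The separation does not depend on the matrix multiplication exponent, which settles a question of Bernstein et al. [8].

More generally, an algorithm that changes $O(n^\rho)$ vertices of its solution per update, amortized, needs update time $\Omega(n^{1-2\rho-\delta})$. Among algorithms that make subpolynomially many changes, the known $O(n)$ fully dynamic and $O(\sqrt m)$ incremental algorithms therefore cannot be improved by a polynomial factor.

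## 1 Introduction

Finding a maximal independent set is a basic way to break symmetry in a network, with uses in scheduling, clustering, and coloring. In such applications the computed set often influences how the network changes next. The same feedback arises when a dynamic algorithm serves as a subroutine of another algorithm. The aim of this paper is to determine what this feedback costs.

As a data structure problem, the task is to maintain an MIS $I$ of an initially empty graph $G$ on $n$ vertices under the following operations:

- Insert($u,v$): Add the edge $\{u,v\}$ and report the vertices that enter or leave $I$.
- Delete($u,v$): Remove the edge $\{u,v\}$ and report the vertices that enter or leave $I$.

The number of reported changes is the *recourse*. The problem has two variants. An *oblivious* adversary fixes all updates beforehand, and polylogarithmic update time is then achievable [5, 9]. An *adaptive* adversary sees $I$ before choosing each update. Here the best known bound in terms of $n$ is $O(n)$, attained by a simple algorithm with constant amortized recourse [4].

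Bernstein et al. [8] gave the first evidence that this gap is real. They showed an amortized bound of $n^{1-o(1)}$ for combinatorial algorithms and of $n^{\omega-2-o(1)}$ for general ones, where $\omega$ is the matrix multiplication exponent. Both rest on hypotheses about Boolean matrix multiplication (BMM). The general bound is void if $\omega=2$, and they proved that their approach cannot give more. They asked whether dynamic MIS separates the two adversaries even in that case, and specifically for a total time bound of $\Omega(n^{2.1})$.

Two recent preprints make the question more pressing. One shows $\omega\le 9/4$ [18], which caps the general bound at $n^{1/4}$. The other refutes the 3SUM and APSP hypotheses [3], which supported the second separation of [8], for maximal cliques.

**Table 1.** Bounds on the amortized update time, where $\delta>0$ is an arbitrarily small constant. Bold entries are new and assume Conjecture 1. The previous lower bounds are from [8]. All lower bounds hold for incremental algorithms.

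| Adversary and algorithms | Lower bound, ours | Lower bound, previous | Upper bound |
|---|---|---|---|
| adaptive, unrestricted | $\boldsymbol{\Omega(n^{1/3-\delta})}$ | $\Omega(n^{\omega-2-\delta})$ | $O(n)$ [4] |
| adaptive, recourse $O(n^\rho)$ | $\boldsymbol{\Omega(n^{1-2\rho-\delta})}$ | $\Omega(n^{\omega-2-\delta})$ | $O(n)$ [4] |
| adaptive, recourse $n^{o(1)}$ | $\boldsymbol{\Omega(n^{1-\delta})}$ | $\Omega(n^{\omega-2-\delta})$ | $O(n)$ [4] |
| same, incremental, $m$ edges | $\boldsymbol{\Omega(m^{1/2-\delta})}$ | $\Omega(m^{\omega/2-1-\delta})$ | $O(\sqrt m)$ [13, 14] |
| adaptive, combinatorial | | $\Omega(n^{1-\delta})$ | $O(n)$ [4] |
| oblivious | | | $\operatorname{polylog} n$ [5, 9] |

**Lower bounds.** In the Orthogonal Vectors problem (OV), we are given two lists $A,B$ of $N$ vectors in $\{0,1\}^d$. We must decide whether some $a\in A$ and $w\in B$ have no coordinate in which both are $1$. We use the moderate-dimension form of the OV conjecture [12].

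**Conjecture 1 (OV).** *For no constant $\varepsilon>0$ can OV be solved in time $N^{2-\varepsilon}\operatorname{poly}(d)$ with error probability at most $1/3$ on a word-RAM.*

Under this conjecture, we show that update time $O(n^\tau)$ together with recourse $O(n^\rho)$ requires $\tau+2\rho\ge 1$. Recourse never exceeds running time, so every incremental algorithm needs total time $\Omega(n^{7/3-\delta})$. This answers the question of [8]. For fully dynamic algorithms, the bounds hold even with arbitrary polynomial preprocessing time. They also carry over to minimal vertex covers and to decremental maximal cliques.

**Upper bounds.** For subpolynomial recourse our bounds match known algorithms, whose short analysis we include. For unrestricted recourse we do not obtain a tight bound: the exponent lies between $1/3$ and $1$. See Table 1.

**Technical contribution.** The natural reduction has one vertex for each $w\in B$. It encodes a query $a\in A$ by vertices that dominate exactly the vectors not orthogonal to $a$. If an MIS contains the query vertices and no vector, then $a$ has no orthogonal partner. However, the algorithm chooses the MIS. It may pick a vector first, or an easy combination of query vertices, and so reveal nothing.

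We remove this freedom in two steps. First, we arrange the query vertices as in the construction of Behrend [6] and Ruzsa and Szemerédi [19]. Every MIS then contains a complete unanswered query, and almost quadratically many queries fit into one graph. Second, we make it expensive to keep vectors in the MIS. If the algorithm holds vectors in two copies of $B$, we join them by a *challenge edge*, and any repair changes many vertices.

In an incremental graph, challenge edges accumulate and dominate vectors for the wrong reason. We control them with a degree partition resembling the one in the dynamic subgraph counting algorithms of Hanauer, Henzinger, and Hua [15] (see also [16]). They keep the vertices partitioned by degree as the graph changes, scan the neighborhoods of low-degree vertices, and afford brute force on high-degree vertices because there are few of them. Here the *adversary* maintains such a partition, with respect to challenge edges. It joins the few high-degree vertices into a clique and challenges only low-degree ones. Few vectors are then dominated wrongly, and the reduction checks those itself. We borrow from [8] the use of two copies of the graph to dispose of exhausted vertices.

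Section 2 contains the preliminaries, Section 3 the adversary, and Section 4 the lower bounds. Two short proofs are deferred to the appendix.

## 2 Preliminaries

### Basic Definitions

Graphs are simple and undirected, $m$ is the number of edges, and $[k]=\{1,\dots,k\}$. A set $I$ is an MIS if no two of its vertices are adjacent and every other vertex has a neighbor in $I$. Two vertex sets are *joined* if all edges between them are present. An algorithm is *incremental* if it supports only insertions and *fully dynamic* if it supports both operations. It maintains $I$ explicitly and spends at least one step on each reported change. The adversary sees only these reports.

We say that an algorithm has *amortized update time* $O(n^\tau)$ and *amortized recourse* $O(n^\rho)$ if the following holds for every adaptive adversary that makes at most $U$ updates, where $n^2\le U\le\operatorname{poly}(n)$. With probability at least $2/3$,

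- $I$ is an MIS after every update,
- the total time is $O(Un^\tau)$, and
- the total recourse is $O(Un^\rho)$.

For incremental algorithms we take $U=n^2$. *Polynomial preprocessing* adds a term $O(n^c)$ to both totals, for some constant $c$. By Markov's inequality, the definition covers algorithms that are correct with high probability and meet the bounds in expectation.

Appending two coordinates that are $1$ on $A$ and $0$ on $B$ does not change an OV instance. We may thus assume that every vector of $A$ has at least two ones. We call the entries of $A$ *queries*.

### Further Related Work

**Static problems.** Williams [20] showed that the Strong Exponential Time Hypothesis (SETH) implies the hardness of OV. Abboud et al. [1] showed that refuting Conjecture 1 would also give faster algorithms for finding cliques in hypergraphs. The conjecture is not known to fail if $\omega=2$.

**Dynamic algorithms.** Against adaptive adversaries, Assadi et al. [4] maintain an MIS in amortized time $O(m^{3/4})$. Gupta and Khan [13] improved this to $O(m^{2/3})$, and Chen, Fan, and Zhang [10] recently obtained $\tilde O(m^{5/8})$. Onak et al. [17] achieve $O(\alpha^2\log^2n)$ for arboricity $\alpha$. In contrast to MIS, a maximal matching can be maintained deterministically in amortized time $n^{1/2+o(1)}$ [11].

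Abboud and Vassilevska Williams [2] derived dynamic lower bounds from SETH, including bounds that allow polynomial preprocessing. Their problems have unique answers, so the difficulty we face does not arise there. Beimel et al. [7] separated the two adversaries for specially designed problems under cryptographic assumptions.

## 3 A New Adversary for Maximal Independent Sets

We first specify how queries are placed in the graph.

**Definition 2 (Layout).** A *layout* of $A$ consists of a set $\Sigma$ of *selectors*, a coordinate $i(x)\in[d]$ for each $x\in\Sigma$, and a set $T(a)\subseteq\Sigma$ for each query $a$, such that

1. the map $i$ is a bijection from $T(a)$ to the coordinates in which $a$ is $1$;
2. the sets of two different queries share at most one selector;
3. if each two of three distinct selectors lie in a common set $T(\cdot)$, then all three do.

**Lemma 3.** *Let $g\ge2$ be a constant integer and let $K\ge1$ be an integer. Every list $A$ of at most $\lceil K^{2g-2}/g\rceil$ queries has a layout on $\Sigma=[d]\times[(d+1)K]^g$. It can be computed in time $O(|\Sigma|+d|A|)$.*

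The rest of this section proves the following result.

**Theorem 4.** *Let $A$ be a list of $Q$ queries with a layout on $\Sigma$, and let $B$ be a list of $b\ge2$ vectors. Let $r\ge1$ and $1\le\theta\le b$ be integers, and put*
$$\ell=\lceil\log_2 b\rceil,\qquad n=6b+12\ell r|\Sigma|.$$
*There is a deterministic adaptive adversary that only inserts edges into an initially empty $n$-vertex graph and has the following properties, where $\Gamma$ is the total recourse of the algorithm it plays against.*

1. *It runs in time $O((n^2+Q\theta)d+\Gamma)$ and returns* FOUND, NONE, *or* OVERFLOW.
2. *If it returns* FOUND, *it has an orthogonal pair.*
3. *If it returns* OVERFLOW, *then $\Gamma\ge\theta^2r$.*
4. *If it returns* NONE *and the algorithm always reported an MIS, there is no orthogonal pair.*

### The Graph $G$

All queries are initially *open*, and the adversary *closes* them one at a time. Two distinct selectors are *compatible* if they lie in $T(a)$ for an open query $a$. A selector is *idle* if it lies in no such set. We number the entries of $B$ by distinct $\ell$-bit strings and write $\operatorname{bit}_t(w)$ for bit $t$ of the number of $w$.

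The graph has two *sides*. Each side contains

- three cliques $W_1,W_2,W_3$, each with one vertex for every entry of $B$, which we identify with that entry;
- for each selector $x$, an independent set $Z_x=\{x\}\times[3]\times[\ell]\times\{0,1\}\times[r]$, the *bundle* of $x$.

This gives $n$ vertices. Besides the edges inside the cliques, $G$ has the following edges.

- **(E1)** Within a side, the bundles of two distinct selectors are joined unless the selectors are compatible.
- **(E2)** Within a side, $w\in W_j$ is adjacent to $(x,j,t,\beta,e)$ if and only if $w$ is $1$ in coordinate $i(x)$ and $\beta=\operatorname{bit}_t(w)$. It has no neighbor in a bundle whose second component differs from $j$.
- **(E3)** The bundle of every idle selector on one side is joined to the bundle of every idle selector on the other side.
- **(E4)** Within a side, some vertices of different cliques are adjacent, as described next. Initially there are no such edges.

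Closing a query only destroys compatibilities and creates idle selectors. Thus (E1) and (E3) can be restored by insertions.

### Maintaining the Vertex Partition

The adversary inserts at most $\theta^2$ *challenge edges*, each between two cliques of the same side. A clique vertex has *high degree* if it is incident to $\theta$ challenge edges, and *low degree* otherwise. Challenge edges are inserted only between low-degree vertices. When a vertex reaches high degree, the adversary makes it adjacent to all other high-degree vertices of its side. These two kinds of edges make up (E4).

**Lemma 5.** *The high-degree vertices of a side are pairwise adjacent, and every clique vertex has at most $3\theta$ neighbors in other cliques.*

*Proof.* The first claim holds by construction. The challenge edges have at most $2\theta^2$ endpoints, counted with multiplicity, so at most $2\theta$ vertices have high degree. A vertex has at most $\theta$ challenge edges, and its remaining edges in (E4) lead to high-degree vertices. ∎

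### Maximal Independent Sets of $G$

Let $I$ be an MIS of $G$. On a given side, a selector is *selected* if its bundle meets $I$, and a clique vertex is *held* if it belongs to $I$. Each clique has at most one held vertex.

**Observation 6.** *If $x$ is selected, then $Z_x\cap I$ consists of exactly those vertices of $Z_x$ that are adjacent to no held vertex.*

*Proof.* The vertices of $Z_x$ are pairwise non-adjacent and have the same neighbors outside the cliques. One of them is in $I$, so none of them has a neighbor in $I$ outside the cliques. The claim follows from independence and maximality. ∎

The algorithm cannot avoid choosing a complete open query.

**Lemma 7.** *If some query is open, then on at least one side the set of selected selectors equals $T(a)$ for an open query $a$.*

*Proof.* By (E3), there is a side on which no idle selector is selected. Let $S$ be the set selected on this side. By (E1), its elements are pairwise compatible.

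We claim that no non-idle selector $y\notin S$ is compatible with all of $S$. Suppose that $y$ is. At most one vertex of $W_1$ is held, so by (E2) some vertex $(y,1,1,\beta,1)$ has no held neighbor. This vertex is adjacent to no selected bundle of its side. Since $y$ is not idle, it has no neighbor on the other side either. It could therefore be added to $I$, a contradiction.

Every open query has at least two selectors, and these are compatible and not idle. The claim thus rules out $S=\emptyset$. It also rules out $|S|=1$, because the single element would lie in the set of an open query.

Take distinct $x,x'\in S$, and let $a$ be the open query with $x,x'\in T(a)$. By property 3 of the layout, any further $y\in S$ lies in a common set with $x$ and $x'$. By property 2, this set is $T(a)$. Hence $S\subseteq T(a)$, and the claim gives $S=T(a)$. ∎

The next two lemmas show that the adversary can either force large recourse or answer the query cheaply.

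**Lemma 8.** *Suppose that $T(a)$ is the selected set of a side, and that $w,w'$ are distinct held vertices of this side, neither of which is orthogonal to $a$. Then every MIS $I'$ of $G+\{w,w'\}$ differs from $I$ in at least $r$ vertices.*

*Proof.* By symmetry, assume $w\notin I'$, and let $w\in W_j$. As $w$ is not orthogonal to $a$, there is a selector $x\in T(a)$ such that $w$ is $1$ in coordinate $i(x)$. For $t\in[\ell]$ let
$$C_t=\{(x,j,t,\operatorname{bit}_t(w),e):e\in[r]\}.$$
These $r$ vertices are adjacent to $w$, so they are not in $I$. By Observation 6, the $r$ vertices $(x,j,1,1-\operatorname{bit}_1(w),e)$ are in $I$. If $Z_x\cap I'=\emptyset$, all of the latter have left, and we are done.

Otherwise, Observation 6 applies to $x$ and $I'$, since its proof is unaffected by the new edge. If $I'$ contains a vertex $z\in W_j$, then $z\ne w$, and we choose $t$ with $\operatorname{bit}_t(z)\ne\operatorname{bit}_t(w)$. If not, we choose any $t$. By (E2), no vertex of $C_t$ is adjacent to a clique vertex in $I'$. Thus $C_t\subseteq I'\setminus I$. ∎

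**Lemma 9.** *Suppose that $T(a)$ is the selected set of a side, and that at most one held vertex of this side has low degree. Then some clique $W_j$ of this side has no held vertex. Every vertex of $W_j$ that is orthogonal to $a$ is adjacent to a held vertex, and at most $6\theta$ vertices of $W_j$ have a held neighbor.*

*Proof.* By Lemma 5, at most one held vertex has high degree. So at most two vertices are held, and some clique $W_j$ contains neither.

By maximality, every $w\in W_j$ has a neighbor in $I$, which lies on the same side. If this neighbor is in a bundle $Z_x$, then $x\in T(a)$, and both $a$ and $w$ are $1$ in coordinate $i(x)$. An orthogonal $w$ must therefore have a held neighbor. Each of the at most two held vertices has at most $3\theta$ neighbors in $W_j$ by Lemma 5. ∎

### The Adversary

*Proof of Theorem 4.* The adversary inserts the edges of the initial graph and then proceeds in rounds.

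1. If no query is open, return NONE. Otherwise, find a side and an open query $a$ as in Lemma 7.
2. If a held vertex of this side is orthogonal to $a$, return FOUND.
3. If two held vertices of this side have low degree, insert a challenge edge between them and read the reported changes. Then update the partition and insert the edges it requires. If this was challenge number $\theta^2$, return OVERFLOW. Otherwise, start the next round.
4. If step 3 does not apply, take a clique $W_j$ as in Lemma 9. Test $a$ against all vertices of $W_j$ that have a held neighbor. If one of them is orthogonal to $a$, return FOUND. Otherwise, close $a$, restore (E1) and (E3) on both sides, and start the next round.

A randomized algorithm may report a set that is not an MIS. The adversary therefore stops and returns NONE if step 1 finds no suitable side, if two held vertices of the chosen side are adjacent, or if a challenge edge causes fewer than $r$ changes. By Lemmas 7 and 8, none of this happens while the reports are correct. If the held vertices are pairwise non-adjacent, the clique required in step 4 exists by the first paragraph of the proof of Lemma 9.

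Properties 2 and 3 now hold by construction. If all reports are correct, Lemma 9 shows that a query is closed only when no entry of $B$ is orthogonal to it. This gives property 4.

For the running time, the adversary stores an adjacency matrix, adjacency lists for (E4), and a table that maps two selectors to the query containing both. For each selector it counts the open queries containing it. From the reports it maintains the number of vertices of $I$ in each bundle, and the lists of selected selectors and held vertices, in constant time per change. Initialization and all insertions take $O(n^2d)$ time in total.

Every completed round inserts a challenge edge or closes a query, so there are at most $\theta^2+Q+1$ rounds. Steps 1 to 3 take $O(d)$ time per round apart from insertions, since a side with more than $d$ selected selectors can be discarded at once. Step 4 is executed at most $Q$ times and takes $O(\theta d)$ time apart from insertions. As $\theta\le n$, property 1 follows. ∎

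## 4 Lower Bounds

### Update Time versus Recourse

**Theorem 10.** *Let $\tau,\rho\ge0$ be constants with $\tau+2\rho<1$. Unless Conjecture 1 fails, no incremental algorithm maintains an MIS against an adaptive adversary with amortized update time $O(n^\tau)$ and amortized recourse $O(n^\rho)$. The same holds for fully dynamic algorithms, even with polynomial preprocessing.*

*Proof.* Suppose that $\mathcal A$ is such an algorithm. Let $c\ge0$ be its preprocessing exponent, with $c=0$ in the incremental case. We solve an OV instance with lists of length $N$, which we may assume to be large. The notation $O^*$ hides factors polynomial in $d$ and $\log N$.

*Parameters.* Put $\varepsilon=(1-\tau-2\rho)/8$ and $g=\lceil2/\varepsilon\rceil$, and let
$$b=\lceil N^{1/(c+3)}\rceil,\qquad \theta=\lceil b^{1-\varepsilon}\rceil,\qquad r=\lceil b^{\rho+3\varepsilon}\rceil,$$
$$K=\lceil(b/r)^{1/g}\rceil,\qquad Q=\lceil K^{2g-2}/g\rceil.$$
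Since $\rho+3\varepsilon<1/2$ and $g$ is constant, $K^g=\Theta(b/r)$ and $Q=\Theta((b/r)^{2-2/g})=O(b^2)$. Moreover,
$$(1-\rho-3\varepsilon)(2-2/g)\ \ge\ 2-2\rho-7\varepsilon\ =\ 1+\tau+\varepsilon .$$
Hence
$$b^{2+\tau}=O(Qb^{1-\varepsilon})\qquad\text{and}\qquad \theta^2r\ge b^{2+\rho+\varepsilon}.\tag{1}$$

Split $A$ into lists of length $Q$ and $B$ into lists of length $b$, repeating entries to fill the last lists. This yields $M=\Theta(N^2/(Qb))$ *blocks*, one for each pair of lists. By Lemma 3, the queries of each block have a layout on the same set $\Sigma$, of size $O^*(b/r)$. So Theorem 4 uses the same number $n$ of vertices for all blocks, and $b\le n=O^*(b)$. Since $M=\Omega(N^2/b^3)=\Omega(b^c)$, we also have $n^c=O^*(M)$.

*The reduction.* We run the adversary of Theorem 4 against $\mathcal A$ on every block.

- If $\mathcal A$ is incremental, each block uses a fresh run.
- If $\mathcal A$ is fully dynamic, we use one run for all blocks and delete all edges between consecutive blocks. This run has at most $Mn^2$ updates, which is polynomial in $n$.

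A run that exceeds its stated time or recourse bound is abandoned. A block that returns OVERFLOW is solved by brute force in $O(Qbd)$ time. We answer yes exactly if we find an orthogonal pair.

*Correctness.* A positive answer is always correct. Suppose that some block contains an orthogonal pair. With probability at least $2/3$, the run responsible for this block reports only maximal independent sets and stays within its bounds. By Theorem 4, the block then returns FOUND or OVERFLOW, and in both cases we find a pair.

*Running time.* In total, $\mathcal A$ spends time $O(n^c+Mn^{2+\tau})=O^*(Mb^{2+\tau})$, which also bounds the time for reading its reports. The layouts and the adversary take an additional $O^*(M(b^2+Q\theta))$. By (1), both terms are $O^*(MQb^{1-\varepsilon})$.

The total recourse is $O(n^c+Mn^{2+\rho})=O^*(Mb^{2+\rho})$. Every overflow accounts for at least $\theta^2r$ changes, so by (1) only $O^*(Mb^{-\varepsilon})$ blocks overflow. Solving these takes time $O^*(MQb^{1-\varepsilon})$ as well.

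The overall running time is therefore
$$O^*(MQb^{1-\varepsilon})=O^*(N^2b^{-\varepsilon})=O^*\big(N^{2-\varepsilon/(c+3)}\big),$$
which contradicts Conjecture 1. ∎

### Consequences

**Corollary 11.** *Assume Conjecture 1 and let $\delta>0$ be a small constant. Against an adaptive adversary,*

1. *no incremental MIS algorithm has total time $O(n^{7/3-\delta})$, and no fully dynamic one has amortized update time $O(n^{1/3-\delta})$;*
2. *no incremental or fully dynamic MIS algorithm with amortized recourse $n^{o(1)}$ has amortized update time $O(n^{1-\delta})$ or $O(m^{1/2-\delta})$.*

*The fully dynamic bounds allow polynomial preprocessing.*

*Proof.* For the first claim, recourse is at most running time, so Theorem 10 applies with $\tau=\rho=1/3-\delta$. For the second, take $\tau=1-\delta$ and $\rho=\delta/4$, and use $m\le n^2$. ∎

**Corollary 12.** *Theorem 10 and Corollary 11 also hold for maintaining a minimal vertex cover. Their incremental bounds in terms of $n$ also hold for maintaining a maximal clique, or one in each connected component, under edge deletions from an initially complete graph.*

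*Proof.* The minimal vertex covers are the complements of the maximal independent sets. For cliques, take the complement graph of $G$ and add one vertex adjacent to all others. This graph is initially complete, stays connected, and loses an edge whenever $G$ gains one. Its maximal cliques are the maximal independent sets of $G$ together with the added vertex. ∎

Against an oblivious adversary, the decremental clique problem has polylogarithmic amortized update time [8]. Both separations of [8] thus hold under Conjecture 1, the second for dense graphs. The following known result shows that the second part of Corollary 11 is tight in $n$, and in $m$ for incremental algorithms.

**Proposition 13 ([4, 13, 14]).** *An MIS can be maintained deterministically with amortized recourse $O(1)$ and amortized update time $O(n)$. Under insertions only, the total time is $O(n+m^{3/2})$.*

## 5 Conclusion

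We showed that, under the OV conjecture, adaptivity makes dynamic MIS polynomially hard for all algorithms, whatever the value of $\omega$. For algorithms with subpolynomial recourse, this determines the update time in terms of $n$ up to subpolynomial factors.

For unrestricted recourse, a gap between $n^{1/3}$ and $n$ remains. In our construction a challenge forces about $r$ changes, while closing a query takes about $r^2$ insertions. Reducing this quadratic cost would raise the lower bound. Our argument also relies on the algorithm reporting its changes, so it does not cover data structures that only answer membership queries. Finally, the fully dynamic update time in terms of $m$ remains open.

## References

1. A. Abboud, K. Bringmann, H. Dell, and J. Nederlof. More consequences of falsifying SETH and the orthogonal vectors conjecture. STOC 2018.
2. A. Abboud and V. Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. FOCS 2014.
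3. J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
4. S. Assadi, K. Onak, B. Schieber, and S. Solomon. Fully dynamic maximal independent set with sublinear update time. STOC 2018.
5. S. Behnezhad, M. Derakhshan, M. Hajiaghayi, C. Stein, and M. Sudan. Fully dynamic maximal independent set with polylogarithmic update time. FOCS 2019.
6. F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.
7. A. Beimel, H. Kaplan, Y. Mansour, K. Nissim, T. Saranurak, and U. Stemmer. Dynamic algorithms against an adaptive adversary: generic constructions and lower bounds. STOC 2022.
8. A. Bernstein, S. Bhattacharya, N. Fischer, P. Kiss, and T. Saranurak. Separations between oblivious and adaptive adversaries for natural dynamic graph problems. SODA 2026. arXiv:2510.20341.
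9. S. Chechik and T. Zhang. Fully dynamic maximal independent set in expected poly-log update time. FOCS 2019.
10. H. Chen, S. Fan, and T. Zhang. Faster dynamic maximal independent set against adaptive adversaries. arXiv:2611.05932, 2026.
11. J. Chuzhoy, S. Khanna, and J. Song. A faster deterministic algorithm for fully dynamic maximal matching. STOC 2026. arXiv:2605.00797.
12. J. Gao, R. Impagliazzo, A. Kolokolova, and R. Williams. Completeness for first-order properties on sparse structures with algorithmic applications. SODA 2017.
13. M. Gupta and S. Khan. Simple dynamic algorithms for maximal independent set and other problems. arXiv:1804.01823. Conference version in SOSA 2021.
14. Gupta, Khan, and Surendra. SWAT 2026, as cited in [10].
15. K. Hanauer, M. Henzinger, and Q. C. Hua. Fully dynamic four-vertex subgraph counting. SAND 2022. arXiv:2106.15524.
16. A. Kara, H. Q. Ngo, M. Nikolic, D. Olteanu, and H. Zhang. Maintaining triangle queries under updates. *ACM Trans. Database Syst.* 45(3), 2020.
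17. K. Onak, B. Schieber, S. Solomon, and N. Wein. Fully dynamic MIS in uniformly sparse graphs. arXiv:1808.10316, 2018.
18. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
19. I. Z. Ruzsa and E. Szemerédi. Triple systems with no six points carrying three triangles. *Colloq. Math. Soc. János Bolyai* 18, 1978.
20. R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theor. Comput. Sci.* 348, 2005.

## A Omitted Proofs from Section 3

*Proof of Lemma 3.* We use the sphere construction of Behrend [6]. The squared Euclidean norm of a point in $[K]^g$ is an integer between $1$ and $gK^2$. Hence some set $D\subseteq[K]^g$ of at least $K^{g-2}/g$ points has a common norm, and we can find it in time $O(K^g)$.

There are at least $\lceil K^{2g-2}/g\rceil$ pairs $(p,s)\in[K]^g\times D$. Assign a different pair to each query $a$, and put
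$$T(a)=\{(h,\ p+hs):h\in[d],\ a_h=1\}\subseteq\Sigma .$$
The coordinate of a selector is its first component, which gives property 1.

Two distinct selectors $(h,x)$ and $(h',x')$ of one set satisfy $h\neq h'$. They determine $s=(x'-x)/(h'-h)$ and $p=x-hs$, and thus the query. This is property 2.

For property 3, let $(h_1,x_1),(h_2,x_2),(h_3,x_3)$ be distinct selectors of which each two lie in a common set. Their coordinates are distinct, say $h_1<h_2<h_3$. Let $s_{12},s_{23},s_{13}\in D$ be the second components of the pairs assigned to these three sets. Expressing $x_3-x_1$ in two ways gives
$$(h_2-h_1)\,s_{12}+(h_3-h_2)\,s_{23}=(h_3-h_1)\,s_{13}.$$
So $s_{13}$ is a convex combination of $s_{12}$ and $s_{23}$ with positive weights. All three points lie on one sphere, so they equal a single point $s$. Then $x_1-h_1s=x_2-h_2s=x_3-h_3s$, and the three sets belong to the same query. ∎

## B Omitted Proofs from Section 4

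*Proof of Proposition 13.* Start with $I=V$ and store for each vertex its number of neighbors in $I$. If an inserted edge joins two vertices of $I$, remove the endpoint of smaller degree. After every update, add vertices outside $I$ whose counter is zero, one at a time, until there are none. Each change of $I$ updates the counters of the neighbors of the changed vertex and costs time proportional to its degree.

An update removes at most one vertex, and every addition follows an earlier removal of the same vertex. So $U$ updates cause at most $2U$ changes, each of cost $O(n)$.

Under insertions only, degrees never decrease. Charge each addition to the next removal of the same vertex, or to its final degree if there is no such removal. With final degrees, the total time is then
$$O\Big(n+m+\sum_{\{u,v\}\in E}\min(\deg u,\deg v)\Big).$$
Edges with an endpoint of degree at most $\sqrt m$ contribute at most $m^{3/2}$ to the sum. The other edges run among at most $2\sqrt m$ vertices and contribute at most $\sum_v 2\sqrt m\deg v=4m^{3/2}$. ∎
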